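\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KH}{\mathrm{K}}
\newcommand{\Cl}{\on{Cl}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Spin}{\on{Spin}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
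\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Waff}{W^{\on{aff}}}
\newcommand{\cox}{{\mathsf{h}^\vee}}

\begin{document}

\title[Conjugacy classes in real reductive groups]{On the quantization of conjugacy classes\\ in real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meinrenken showed that the pre-quantized conjugacy classes of a compact, simple, simply connected Lie group give a basis of its twisted equivariant $K$-homology. We extend this result to non-compact groups. For every real reductive group $G$ and every non-degenerate twist, pre-quantized packets of conjugacy classes give a basis of the tempered part of the $K$-homology. If $G$ is connected with torsion-free fundamental group, the basis consists of fundamental classes of closures of $r$-parameter families of conjugacy classes, where $r$ is the difference between the ranks of $G$ and of a maximal compact subgroup. The number $r$ is optimal. In particular, single conjugacy classes give a basis in the equal rank case, and some of them may fail to be closed.
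\end{abstract}
\maketitle

\section{Introduction}

The orbit method attaches representations of a Lie group $G$ to coadjoint orbits satisfying an integrality condition. In its multiplicative version the orbits are replaced by conjugacy classes, and the representation ring by the twisted $K$-homology
\[ \KH^G_\bullet(G,\A)=\on{KK}^G_\bullet(\Gamma_0(G,\A),\C). \]
Here $\A\to G$ is a Dixmier-Douady bundle, equivariant for conjugation. Suppose $G$ is compact, simple and simply connected, and $\A$ has level $k+\cox$, with $k\ge 0$ and $\cox$ the dual Coxeter number. Freed, Hopkins and Teleman \cite{FHT1,FHT3} identified this group with the level $k$ fusion ring. Meinrenken \cite{Me} proved that its standard basis is obtained by pushing forward the fundamental classes of the pre-quantized conjugacy classes.

In this paper $G$ is an arbitrary real reductive group, with maximal compact subgroup $K$. It need not be connected or linear. The conjugation action is then not proper in general, and conjugacy classes may be non-compact or non-closed. Kasparov's idempotent $\gamma$ cuts out a direct summand
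\[ \KH^G_\bullet(G,\A)_\gamma\subset \KH^G_\bullet(G,\A), \]
which we call the \emph{tempered part}. It is the whole group if $G$ is compact, and also for groups such as $\on{SL}(2,\R)$, $\on{SU}(n,1)$ and $\Spin(n,1)$. A \emph{packet} is the union of all conjugacy classes with a given elliptic part. We prove the following for every non-degenerate $\A$.

\begin{enumerate}
\item For any real reductive $G$, the tempered part is freely generated by the fundamental classes of the pre-quantized $K$-regular packets (Theorem \ref{th:packets}).
\item Let $G$ be connected with $\pi_1(G)$ torsion-free, and let
\[ r=\on{rank}G-\on{rank}K. \]
Then each generator is the fundamental class of the closure of an $r$-parameter family of conjugacy classes of maximal dimension. No non-zero tempered class is carried by a family with fewer parameters (Theorem \ref{th:main}).
\end{enumerate}

So for the groups in (2), single conjugacy classes give a basis if $r=0$, and all have zero tempered quantization if $r>0$. The condition $r=0$ is Harish-Chandra's criterion for the existence of discrete series. For $\on{SL}(2,\R)$ at level $\ell=k+2$, the basis consists of $2\ell-2$ elliptic classes, together with the closure of a unipotent class and its negative.

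In these statements pre-quantization is taken in the $\Spin_c$ sense, at the level of $\A$. The pre-quantization in \cite{Me} is at the unshifted level $k$. We also compute the quantization of the level $k$ elliptic classes in equal rank real forms (Theorem \ref{th:closed}). The answer is an alternating sum of distinct basis elements. For the compact form the sum has one term, and this is Meinrenken's theorem.

One might hope that in the equal rank case single conjugacy classes always give a basis of the full group $\KH^G_\bullet(G,\A)$. This is false. Appendix \ref{app:torsion} shows that it fails for $\on{SO}_0(4,1)$, so (2) needs a hypothesis on $\pi_1(G)$. Appendix \ref{app:T} shows that for groups with property (T) the restriction to the tempered part in (1) and (2) cannot be dropped. We do not compute the complementary summand.

\medskip
The closest earlier work is by Fok and Mathai \cite{FM}. For connected semisimple $G$ with torsion-free $\pi_1(G)$, they identify the Baum-Connes group $\on{KK}^G_\bullet(C_0(G/K),\Gamma_0(G,\A))$ with the twisted $K$-theory of $K$. For simply connected $G$ they obtain generators by induction from conjugacy classes of $K$. Our first step \eqref{eq:reduce} is a similar reduction to $K$. The new content concerns the conjugacy classes of $G$ itself.

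For arbitrary compact groups, the twisted $K$-groups were computed in \cite{FHT3}, and their relation with conjugacy classes is outlined in \cite{Fr}. Section \ref{sec:spec} derives the version that we need, by the method of \cite{FHT1,KM,Me}. Our choice of cycles was guided by the role of limits of discrete series in the Connes-Kasparov isomorphism (see \cite{CHST}), and by their description through limits of orbits \cite{Ro}.

\section{Review of twisted equivariant $K$-homology}

Dixmier-Douady bundles, Hilbert spaces and tensor products are $\Z_2$-graded throughout. We write $H^0$ for the identity component of a group $H$, and use subscripts for stabilizers and centralizers.

\subsection{Modules and fundamental classes}\label{subsec:review}
Let $K$ be a compact Lie group. A \emph{twist} $\B$ over a $K$-space $X$ is the tensor product of a $K$-Dixmier-Douady bundle with the complex Clifford bundle of a Euclidean $K$-vector bundle. The groups $\KH^K_\bullet(X,\B)$ are covariant for proper maps and invariant under proper homotopies, where twists are transported along the homotopy. We use the following standard facts \cite{Ka,Me,Tu}.

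\smallskip
(a) \emph{Modules.} Let $\D$ be a twist over a point, for a compact group $H$. A \emph{module} is a graded Hilbert space with compatible actions of $H$ and $\D$, of finite length over $\D$. The group $R(H,\D):=\KH^H_\bullet(\on{pt},\D)$ is free Abelian. It has one generator, defined up to sign, for each irreducible module up to parity reversal. The generator has degree $1$ if the module has an odd automorphism, and degree $0$ otherwise.

\smallskip
(b) \emph{Fundamental classes.} On a $K$-manifold $M$, the Dirac operator on an equivariant bundle $\E$ of modules over $\B\otimes\Cl(TM)$ defines a class $[M,\E]\in\KH^K_\bullet(M,\B)$. If the fibers are irreducible over this algebra, $\E$ is called a twisted $\Spin_c$-structure, and $[M,\E]$ is the image of Kasparov's fundamental class. Let $M=K\times_H V$ be a homogeneous vector bundle with base point $o$. By the induction and Thom isomorphisms, $\E_o\mapsto [M,\E]$ gives
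\[ R(H,\B_o\otimes\Cl(T_oM))\cong \KH^K_\bullet(M,\B). \]
In this case we use the same letter for $\E$ and its fiber $\E_o$.

\smallskip
(c) \emph{Intersections.} Let $i\colon Z\to X$ be a compact invariant submanifold of a $K$-manifold, with normal bundle $\nu$. Restriction to a tubular neighborhood, followed by the Thom isomorphism, gives
\[ i^!\colon \KH^K_\bullet(X,\B)\to \KH^K_\bullet(Z,\B\otimes\Cl(\nu)). \]
This map is Poincar\'e dual to restriction in $K$-theory. It is functorial and invariant under equivariant isotopies of $Z$. It vanishes on classes coming from a closed subset disjoint from $Z$, and it is an isomorphism if $X$ is a vector bundle over $Z$. If $\Phi\colon M\to X$ is proper and transverse to $Z$, then
\[ i^!\Phi_*[M,\E]=\Phi_*[\Phi^{-1}(Z),\E], \]
with the normal bundles identified by $d\Phi$. If instead $\Phi$ is a closed embedding and $Z=\{x\}\subset M$, the result is $\E_x\otimes\wedge(T_xX/T_xM)^\C$.

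\subsection{Real reductive groups}
A \emph{real reductive group} is a Lie group $G$ with a representation $\varrho\colon G\to\on{GL}(n,\R)$ whose kernel is finite, and whose image is closed, stable under transposition, and has finitely many components. Examples are compact Lie groups, real points of reductive algebraic groups, and connected semisimple groups with finite center.

We regard $\fg$ as an algebra of matrices, with the norm $|X|^2=\on{tr}(XX^\top)$. Let $K=\varrho^{-1}(\on{O}(n))$, and let $\fp\subset\fg$ be the subspace of symmetric matrices. The Cartan decomposition is the $K$-equivariant diffeomorphism $K\times\fp\to G$, $(k,X)\mapsto ke^X$.

Kasparov \cite[Section 5]{Ka} constructed an idempotent $\gamma\in\on{KK}^G(\C,\C)$, represented on the $L^2$-forms on $G/K$. He proved that for separable $G$-algebras $A,B$, restriction gives an isomorphism $\gamma\on{KK}^G(A,B)\cong\on{KK}^K(A,B)$. Thus for a $G$-Dixmier-Douady bundle $\A\to X$ we have
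\begin{equation}\label{eq:temp}
\KH^G_\bullet(X,\A)_\gamma:=\gamma\,\KH^G_\bullet(X,\A)\cong\KH^K_\bullet(X,\A),
\end{equation}
compatibly with push-forward. We use \eqref{eq:temp} to regard $K$-equivariant fundamental classes as $G$-equivariant ones. If $G$ has the Haagerup property, then $\gamma=1$ \cite{HK}.

Outside Remark \ref{rem:temp} and Appendix \ref{app:T}, only the $K$-action on $\A$ is used. The results therefore hold for any $K$-equivariant $\A$, if the right hand side of \eqref{eq:temp} is taken as the definition of the tempered part.

\section{Dixmier-Douady bundles over $G$}

\subsection{Restriction to $K$}
Let $\A\to G$ be a $G$-Dixmier-Douady bundle. By \eqref{eq:temp} and the Cartan decomposition, intersection with $K$ is an isomorphism
\begin{equation}\label{eq:reduce}
i^!\colon \KH^G_\bullet(G,\A)_\gamma\xrightarrow{\ \cong\ }\KH^K_\bullet(K,\B),\qquad \B=\A|_K\otimes\Cl(\fp).
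\end{equation}

\begin{example}\label{ex:gerbe}
The basic gerbe on the unitary group (see \cite{MS}) has the following counterpart. Fix angles $0<\theta_0<\dots<\theta_n<2\pi$. Let $O_i\subset G$ be the set where $\varrho(g)$ has no eigenvalue of argument $\theta_i$. These sets form an invariant open cover. For $i<j$, let $L_{ij}\to O_i\cap O_j$ be the determinant of the sum of the generalized eigenspaces with arguments in $(\theta_i,\theta_j)$. The circle bundles $L_{ij}^\times/\R_{>0}$ form an equivariant gerbe. Its $C^*$-algebra \cite{RT}, tensored with the compact operators, is the section algebra of a $G$-Dixmier-Douady bundle $\A_\varrho$. This bundle is equivariantly Morita trivial over each $O_i$.
\end{example}

\subsection{Pull-back to a torus}\label{subsec:torus}
In this subsection $K$ is any compact Lie group and $\B\to K$ any twist. For each conjugacy class in $\pi_0(K)$, choose a representative $f\in K$ and a maximal torus $T$ of $K_f$. For the identity component take $f=e$. The dependence on $f$ is suppressed in the notation. Let $\Lambda\subset\ft$ be the integral lattice, $\Lambda^*$ the weight lattice, and $N\subset K$ the normalizer of the coset $Tf$.

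We recall some facts on Cartan subgroups \cite[IV.4]{BtD}. The group $W=N/T$ is finite. Every element of $K^0f$ is conjugate to an element of $Tf$, and two elements of $Tf$ are conjugate in $K$ if and only if they lie in the same $W$-orbit. For $t\in Tf$, the torus $T$ is maximal in $K_t$, and its normalizer in $K_t$ is $N_t$.

The universal cover $V$ of $Tf$ is an affine space under $\ft$. Let $\tW$ be the group of pairs consisting of an element of $W$ and a lift of its action to $V$. It is an extension of $W$ by $\Lambda$, acting on $V$ by affine maps.

For $t\in Tf$, consider the irreducible $T$-equivariant modules over $\B_t\otimes\Cl(\fk/\ft)$, up to parity reversal. They form a $\Lambda^*$-torsor, since central extensions of a torus by a circle split. As $t$ varies we obtain a $W$-equivariant covering of $Tf$. Let $P$ be the set of sections of its pull-back to $V$. We call the elements of $P$ \emph{weights}. The set $P$ is a $\Lambda^*$-torsor with an affine action of $\tW$. An element $\eta\in\Lambda$ acts as a translation by some $b(\eta)\in\Lambda^*$. The resulting $W$-equivariant homomorphism $b\colon\Lambda\to\Lambda^*$ is the \emph{level}.

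\begin{definition}
The twist $\B$ is \emph{non-degenerate} if $b$ is injective for every $f$. A bundle $\A\to G$ is non-degenerate if $\A|_K\otimes\Cl(\fp)$ is.
\end{definition}

This is the topological regularity condition of \cite{FHT3}. For instance, $\A_\varrho$ has level $\pm\sum_j\mu_j\otimes\mu_j$, where the $\mu_j$ are the $T$-weights of $\varrho$, and so it is non-degenerate.

Assume non-degeneracy from now on. The affine maps $P\to V$ with linear part $b^{-1}$ form a real affine space, on which $\tW$ acts through the finite group $W$. Hence there is a $\tW$-equivariant one,
\[ P\to V,\qquad \lambda\mapsto\xi_\lambda. \]
We fix such a map. It is unique if $\ft^W=0$, and our results hold for every choice. Let $t_\lambda\in Tf$ be the image of $\xi_\lambda$. Since $\lambda\mapsto\xi_\lambda$ is injective, $t_\lambda$ and $t_{\lambda'}$ are conjugate if and only if $\lambda'\in\tW\lambda$, and
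\[ \tW_\lambda=\tW_{\xi_\lambda}\cong N_{t_\lambda}/T. \]

For connected $K$ this can be made explicit. Choose a splitting of the Lie algebra of the central extension of $K$ defined by $\B_e$. Together with the spin representation of $\fk/\ft$, it identifies $P$ with a coset of $\Lambda^*$ in $\ft^*$. Then $V=\ft$, and we take $\xi_\lambda=b^{-1}(\lambda)$.

Let $P^{\on{reg}}$ be the set of weights with $K^0_{t_\lambda}=T$. It has finitely many $\tW$-orbits. A module at $t_\lambda$ \emph{has weight $\lambda$} if all its irreducible $T$-summands represent the value of the section $\lambda$ at $\xi_\lambda$. A subscript $\lambda$ denotes the subgroup generated by such modules.

\begin{theorem}\label{th:compact}
Push-forward from the conjugacy classes $K/K_{t_\lambda}$ gives an isomorphism
\[ \bigoplus_f\ \bigoplus_{\lambda\in P^{\on{reg}}/\tW}R\big(K_{t_\lambda},\B_{t_\lambda}\otimes\Cl(\fk/\ft)\big)_\lambda\xrightarrow{\ \cong\ }\KH^K_\bullet(K,\B). \]
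\end{theorem}

This is a homological form of the computation in \cite{FHT3}. We prove it in Section \ref{sec:spec}.

\section{Conjugacy classes}

We return to a real reductive group $G$ with a non-degenerate bundle $\A$. Weights refer to the twist $\B$ in \eqref{eq:reduce}, for which $\B_t\otimes\Cl(\fk/\ft)=\A_t\otimes\Cl(\fg/\ft)$.

\subsection{Packets}
Let $\fr\subset\fg$ be the closed invariant cone of matrices with real spectrum. For $t\in K$ we have $G_t=K_t\exp(\fp_t)$. Put $\fr_t=\fr\cap\fg_t$, and let $\fq_t$ be the orthogonal complement of $\fp_t$ in $\fp$. The \emph{packet} of $t$ is
\[ \Pk_t=\Ad_G(t\exp\fr_t). \]
It consists of the elements whose elliptic Jordan component is conjugate to $t$. For compact $G$ it is the conjugacy class of $t$.

\begin{lemma}\label{lem:embed}
The map
\begin{equation}\label{eq:param}
K\times_{K_t}(\fq_t\times\fr_t)\to G,\qquad [k,X,Y]\mapsto ke^{-X}\,te^Y\,e^Xk^{-1}
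\end{equation}
is a closed embedding with image $\Pk_t$. The pre-image of $K$ is given by $X=Y=0$.
\end{lemma}

\begin{proof}
The space $G/K$ is complete, simply connected and non-positively curved, and $G_t/K_t$ is a totally geodesic submanifold. Its normal exponential map is therefore a diffeomorphism. Equivalently (Mostow \cite{Mo}), the map $[k,X,l]\mapsto ke^{-X}l$ is a diffeomorphism $K\times_{K_t}(\fq_t\times G_t)\to G$. So the domain of \eqref{eq:param} is $G\times_{G_t}\fr_t$, and the image is $\Pk_t$.

The exponential map at $o=eK$ does not decrease distances. Hence there is $c>0$ such that for all $X\in\fq_t$,
\[ d(o,\,e^{-X}te^Xo)=d(e^Xo,\,e^{\Ad_tX}o)\ge|X-\Ad_tX|\ge c|X|. \]
It follows that the orbit map $G/G_t\to G$ is proper, and that $e^{-X}te^X\in K$ only for $X=0$. The domain of \eqref{eq:param} is thus homeomorphic to the closed subset
\[ S=\{(s,Y)\in\Ad_G(t)\times\fr:\ \Ad_sY=Y\}\subset G\times\fg, \]
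and the map becomes $(s,Y)\mapsto se^Y$.

Let $\Sigma\subset\C^\times$ be the union of the rays through the eigenvalues of $\varrho(t)$. Choose a holomorphic function $\phi$ near $\Sigma$ that equals $\log|z|$ on $\Sigma$. The set of $g\in G$ such that $\varrho(g)$ has spectrum in $\Sigma$ is closed, and $g\mapsto\phi(\varrho(g))$ is continuous on it. For $g=se^Y$ with $(s,Y)\in S$, a computation on each eigenspace of $\varrho(s)$ gives
\[ Y=\phi(\varrho(g)),\qquad s=ge^{-Y}. \]
So $S\to G$ is injective and proper. If $g\in K$, then $\varrho(g)$ is diagonalizable with eigenvalues of modulus one, and hence $Y=0$.
\end{proof}

In particular $\Pk_t\cap K=\Ad_K(t)$, so packets correspond bijectively to conjugacy classes of $K$. Since $\fp_t\subset\fr_t$, the map \eqref{eq:param} restricts to a smooth proper map
\[ \Phi_t\colon M_t=K\times_{K_t}(\fq_t\oplus\fp_t)=K\times_{K_t}\fp\to G. \]

\begin{lemma}\label{lem:transverse}
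The map $\Phi_t$ is transverse to $K$. The induced automorphism of the normal space $\fp$ is $K_t$-equivariantly homotopic to the identity. Hence \eqref{eq:reduce} takes $(\Phi_t)_*[M_t,\E]$ to the push-forward of $[K/K_t,\E]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:embed}, $\Phi_t^{-1}(K)$ is the zero section. Since $e^{-X}te^Ye^X=t\,e^{-\Ad_t^{-1}X}e^Ye^X$, the normal derivative is
\[ X+Y\mapsto(1-\Ad_t^{-1})X+Y. \]
The operators $1-u\Ad_t^{-1}$ on $\fq_t$ are invertible and $K_t$-equivariant for $0\le u\le1$. Now apply \ref{subsec:review}(c).
\end{proof}

We call $t$ and $\Pk_t$ \emph{$K$-regular} if $\fk_t$ is Abelian. Such an element may be singular in $G$.

\begin{lemma}\label{lem:cone}
Let $t$ be $K$-regular. Then $[\fg_t,\fg_t]$ is a sum of $m\ge0$ copies of $\mathfrak{sl}(2,\R)$. Let $\fa_t$ be the intersection of the center of $\fg_t$ with $\fp$, and write elements of the $i$-th copy as $Z_i+Y_i$ with $Z_i\in\fk$, $Y_i\in\fp$. Then
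\[ \fr_t=\Big\{a+\sum_{i=1}^m(Z_i+Y_i):\ a\in\fa_t,\ |Z_i|\le|Y_i|\Big\}. \]
The map $\Phi_t\colon M_t\to\Pk_t$ is a proper $K$-homotopy equivalence.
\end{lemma}

\begin{proof}
The algebra $\fg_t$ is stable under transposition. So it is reductive, and its center and simple ideals are stable under transposition. Each simple ideal has Abelian compact part, which acts irreducibly on the non-compact part. The latter has dimension at most $2$, and so the ideal is $\mathfrak{sl}(2,\R)$.

The trace form on such an ideal is a positive multiple of its Killing form. Hence $Z_i+Y_i$ is hyperbolic or nilpotent if $|Z_i|\le|Y_i|$, and elliptic otherwise. If an element of $\fg_t$ has real spectrum, then so does its adjoint action, and this forces $|Z_i|\le|Y_i|$. Conversely, under these inequalities $a+\sum(Z_i+Y_i)$ is a sum of commuting matrices with real spectrum. Adding a central element of $\fg_t$ that lies in $\fk$ leaves the spectrum real only if that element is zero. This proves the formula for $\fr_t$.

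Scaling the $Z_i$ to zero is a proper $K_t$-equivariant deformation retraction of $\fr_t$ onto $\fp_t$. The last claim now follows from Lemma \ref{lem:embed}.
\end{proof}

\subsection{Pre-quantization}

\begin{definition}
A \emph{pre-quantized $K$-regular packet} is a pair $(\Pk_t,\E)$, where $t=t_\lambda$ with $\lambda\in P^{\on{reg}}$, and $\E$ is an irreducible $K_t$-equivariant module of weight $\lambda$ over $\A_t\otimes\Cl(\fg/\ft)$. Such pairs are taken up to conjugation, isomorphism and parity reversal. The \emph{fundamental class} $[\Pk_t,\E]\in\KH^G_\bullet(\Pk_t,\A)_\gamma$ is the class corresponding to $[M_t,\E]$ under the equivalence of Lemma \ref{lem:cone}. It is defined up to sign.
\end{definition}

If $K_t=T$, then $\E$ is unique and is a twisted $\Spin_c$-structure. If $K_t$ is disconnected, there may be several choices, some of higher rank.

\begin{remark}
Here is the reason for the terminology. Suppose $G$ is connected, and $b$ comes from an invariant symmetric form $B$ on $\fg$ with $B(\fk,\fp)=0$. The condition on $t=\exp\xi$ then reads $\lambda=B(\xi,\cdot)$. This is the condition of \cite[Section 4.2]{Me}, applied to twisted $\Spin_c$-structures in place of Morita trivializations. It says that $\langle\lambda,Z\rangle$ is the integral of $\frac12B(\theta^L+\theta^R,Z)$ along a $Z$-fixed path from $e$ to $t$, where $\theta^L,\theta^R$ are the Maurer-Cartan forms.

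The same condition then holds on every conjugacy class in the packet. Such a class has a point $te^Y$ whose stabilizer has a maximal compact subgroup inside $K_t$. For $Z\in\ft$ with $[Z,Y]=0$, continuing the path to $te^Y$ adds $B(Y,Z)$ to the integral. By Lemma \ref{lem:cone}, in each copy of $\mathfrak{sl}(2,\R)$ one of $Y,Z$ has zero component. Hence $B(Y,Z)=0$.
\end{remark}

\subsection{Quantization of conjugacy classes}

\begin{theorem}\label{th:packets}
Let $G$ be any real reductive group and $\A\to G$ a non-degenerate Dixmier-Douady bundle. Then $\KH^G_\bullet(G,\A)_\gamma$ is free Abelian of finite rank. The push-forwards of the fundamental classes of the pre-quantized $K$-regular packets form a basis.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:transverse}, the isomorphism \eqref{eq:reduce} takes the push-forward of $[\Pk_t,\E]$ to that of $[K/K_t,\E]$. These classes form a basis by Theorem \ref{th:compact} and \ref{subsec:review}(a).
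\end{proof}

\begin{remark}\label{rem:temp}
For $K$-regular $t$, the group $G_t$ has the Haagerup property, by Lemma \ref{lem:cone}. So $\gamma$ restricts to $1$ on $G_t$, and acts as the identity on the $K$-homology of any space $G\times_{G_t}Y$. Thus the $K$-equivariant fundamental classes of $\Pk_t$, and of the spaces $\F_t$ below, have only one $G$-equivariant lift.
\end{remark}

Now let $G$ be connected, with $\pi_1(G)=\pi_1(K)$ torsion-free. Then all centralizers $K_t$ are connected \cite[Lemma 5.3]{FHT0}. Put $\fa=\fp^T$. The sum $\ft\oplus\fa$ is a Cartan subalgebra, so $\dim\fa=r=\on{rank}G-\on{rank}K$.

Let $t\in T$ be $K$-regular. Then $K_t=T$, the group $G_t$ is connected, and $\fa_t=\fa$. Choose a principal nilpotent element $n_t\in\fg_t$. That is, $n_t$ is a sum of non-zero nilpotent elements, one from each copy of $\mathfrak{sl}(2,\R)$, and $n_t=0$ if $m=0$. Define
\[ \Co_{t,a}=\Ad_G\big(t\exp(a+n_t)\big),\qquad \F_t=\overline{\bigcup_{a\in\fa}\Co_{t,a}}. \]

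\begin{theorem}\label{th:main}
Let $G$ be a connected real reductive group with torsion-free fundamental group, and let $\A$ be non-degenerate.
\begin{enumerate}
\item[(a)] For $K$-regular $t$, the classes $\Co_{t,a}$ are distinct, of dimension $\dim G-\on{rank}G$. There is a $K$-equivariant homeomorphism $\F_t\cong K\times_T\fp$, which is a diffeomorphism on the dense open subset $\bigcup_a\Co_{t,a}$.
\item[(b)] For $\lambda\in P^{\on{reg}}/\tW$, give the manifold $\F_{t_\lambda}$ the twisted $\Spin_c$-structure of weight $\lambda$. The push-forwards of the fundamental classes of these manifolds form a basis of $\KH^G_\bullet(G,\A)_\gamma$. They have degree $r$ mod $2$.
\item[(c)] Let $X\subset G$ be closed and invariant. If the push-forward $\KH^G_\bullet(X,\A)_\gamma\to\KH^G_\bullet(G,\A)_\gamma$ is non-zero, then $X$ meets $Te^a$ for every $a\in\fa$.
\end{enumerate}
In particular, if $r=0$ the basis consists of closures of single conjugacy classes. If $r>0$, the closure of a conjugacy class contributes nothing to $\KH^G_\bullet(G,\A)_\gamma$.
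\end{theorem}

\begin{proof}
(a) The closure of the $G_t$-orbit of $n_t$ is a product of half-cones. The $i$-th half-cone is given by $Z_i=|Y_i|J_i$, where $J_i$ is one of the two unit vectors in the compact part of the $i$-th copy of $\mathfrak{sl}(2,\R)$. The orbit itself is the subset where all $Y_i\ne0$.

Let $\fr_t^+\subset\fr_t$ be the product of $\fa$ with these half-cones. It is closed and $G_t$-invariant, and it is the graph of a continuous $T$-invariant map $\fp_t\to\ft$. This map is smooth where all $Y_i\ne0$. By Lemma \ref{lem:embed},
\[ \F_t\cong G\times_{G_t}\fr_t^+\cong K\times_T(\fq_t\times\fr_t^+)\cong K\times_T\fp. \]
Since $G_t$ acts trivially on $\fa$, the classes $\Co_{t,a}$ are distinct. Their dimension is $\dim\F_t-r=\dim G-\on{rank}G$.

(b) The retraction in Lemma \ref{lem:cone} is a proper $K$-homotopy from the map $K\times_T\fp\cong\F_t\subset\Pk_t$ to $\Phi_t$, constant on the zero section. So $[\F_t,\E]$ pushes forward to $[\Pk_t,\E]$, and Theorem \ref{th:packets} applies. The degree is $\dim(\fg/\ft)\equiv r$ mod $2$.

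(c) Restrict the action to $T$, and intersect with the compact $T$-invariant submanifold $Te^a$. This gives maps
\[ i_a^!\colon\KH^K_\bullet(G,\A)\to\KH^T_\bullet(Te^a,\A\otimes\Cl(\fg/\ft)). \]
By isotopy invariance their kernel is independent of $a$. If $X$ misses $Te^a$, every class coming from $X$ lies in this kernel. So it suffices to show that $i_0^!$ is injective.

The map $i_0^!$ factors through \eqref{eq:reduce}. For $\lambda\in P^{\on{reg}}$, the class $\Ad_K(t_\lambda)\cong K/T$ meets $T$ transversally in $K$, in the $|W|$ points $t_{w\lambda}$. Hence $i_0^!$ takes the basis element labeled by $\lambda$ to a signed sum of the points $t_{w\lambda}$, equipped with the weights $w\lambda$. Apply Theorem \ref{th:compact} to the group $T$ and the twist $\A|_T\otimes\Cl(\fg/\ft)$, which has the same set of weights $P$. It shows that these point classes belong to a basis indexed by $P/\Lambda$. Different orbits $\tW\lambda$ give disjoint subsets of that basis, so $i_0^!$ is injective.

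Finally, for $g\in Te^a$ the moduli of the eigenvalues of $\varrho(g)$ are the eigenvalues of $e^a$. They determine $a\in\fa$ up to finitely many choices, and they are constant on the closure of a conjugacy class. So a set $X$ as in (c) contains an $r$-parameter family of classes, and the last assertion follows.
\end{proof}

\subsection{Closed conjugacy classes at level $k$}
A closed conjugacy class that misses $K$ has zero tempered quantization, by \eqref{eq:reduce}. We now treat the classes that meet $K$, using the pre-quantization of \cite{Me}.

Let $U$ be compact, simple and simply connected, with basic inner product $B$. Let $G\subset U^\C$ be a real form such that $K=G\cap U$ is maximal compact in $G$ and contains a maximal torus $T$ of $U$. We identify $\fu=\fk\oplus i\fp$ with $\fg$ as a $K$-module. Let $\A_U\to U$ be the basic Dixmier-Douady bundle, let $k\ge0$, and suppose $\A|_K$ is Morita isomorphic to $\A_U^{k+\cox}|_K$. Then $P=\Lambda^*$ and $b=(k+\cox)B^\flat$. The group $\tW$ is a subgroup of the affine Weyl group $\Waff$ of $U$, which acts on $P$ at level $k+\cox$.

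Given $t\in T$, choose positive roots for $U$ so that $t=\exp\xi$ with $\xi$ in the fundamental alcove. Let $\rho$ be their half-sum, and $\fn_+$ the sum of the root spaces. For $\lambda\in P$, let $\E_\lambda$ be the family of graded modules over $V=\ft$ that equals $\wedge\fn_+\otimes\C_{\lambda-\rho}$ at the origin, in the Morita trivialization of $\A_U$ at $e$. It has weight $\lambda$. Let
\[ [\lambda]\in\KH^K_0(K,\B)\cong\KH^G_0(G,\A)_\gamma \]
be the push-forward of $[K/T,\E_\lambda]$ under $gT\mapsto\Ad_g(\exp\xi')$. By homotopy invariance it does not depend on $\xi'\in\ft$.

Call $\lambda$ \emph{$U$-regular} if its stabilizer in $\Waff$ is trivial. In that case $G_{t_\lambda}=T$. Taking $\xi'=\xi_\lambda$ shows that $[\lambda]$ is the basis element of Theorem \ref{th:packets} labeled by $\tW\lambda$.

Suppose that $\mu=kB^\flat(\xi)$ lies in $\Lambda^*$. In \cite[Sections 4.2, 4.3]{Me}, Meinrenken constructs a $U_t$-equivariant module $\E^t$ over $(\A_U^{k+\cox})_t\otimes\Cl(\fu/\fu_t)$, with
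\begin{equation}\label{eq:mein}
\E^t\otimes\wedge\fn_{t,+}\cong\E_{\mu+\rho}
\end{equation}
as graded $T$-modules at $\xi$. Here $\fn_{t,+}$ corresponds to the positive roots of $U_t$ determined by the alcove. Restricted to $K_t$, this module defines a twisted $\Spin_c$-structure on the conjugacy class $\Co=\Ad_G(t)\cong K\times_{K_t}\fq_t$. We call $\Co$ a \emph{level $k$ elliptic class}.

\begin{theorem}\label{th:closed}
The inclusion $\Phi\colon\Co\to G$ of a level $k$ elliptic class satisfies
\begin{equation}\label{eq:multiplet}
\Phi_*[\Co,\E^t]=\sum_{w\in\tW_\xi\backslash\Waff_\xi}\det(w)\,[w(\mu+\rho)].
\end{equation}
The terms are distinct basis elements, up to sign. If $k>0$, every $U$-regular basis element occurs for exactly one level $k$ elliptic class.
\end{theorem}

\begin{proof}
Fix a regular element $\zeta\in\ft$ of $\fu$. Let $F\colon U_t/T\to\fp_t$ take $gT$ to the component of $\Ad_g\zeta$ in $i\fp_t\cong\fp_t$. Equip
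\[ M=K\times_{K_t}(\fq_t\times U_t/T) \]
with the module $\E^t\otimes(U_t\times_T\wedge\fn_{t,+})$, and consider the proper homotopy
\[ \Psi_u\colon M\to G,\qquad [h,X,y]\mapsto\Phi_t[h,X+uF(y)],\qquad 0\le u\le1. \]
The map $\Psi_0$ is a fibration over $\Co$. The Dolbeault operator on its fiber $U_t/T$ has equivariant index $1$. So the push-forward under $\Psi_0$ is the left hand side of \eqref{eq:multiplet}.

The zero set of $F$ consists of the points $gT$ with $\Ad_g\zeta\in\fk_t$. Such an element of $\fk_t$ is $K_t$-conjugate to $w\zeta$, for some $w$ in the Weyl group $\Waff_\xi$ of $U_t$. This $w$ is unique up to $N_{K_t}(T)/T=\tW_\xi$. Hence $F^{-1}(0)$ is a union of orbits $K_t/T$, indexed by $\tW_\xi\backslash\Waff_\xi$.

The normal derivative of $F$ at $wT$ is $Y\mapsto[Y,w\zeta]$. It is invertible, skew-symmetric and $T$-equivariant, so the line segment joining it to the identity consists of equivariant isomorphisms. By Lemma \ref{lem:transverse}, $\Psi_1$ is transverse to $K$, with pre-image a union of copies of $K/T$, and the normal derivatives may be replaced by the identity.

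Since $\E^t$ is $U_t$-equivariant, the module at $wT$ is the transform of \eqref{eq:mein} by $w$. It has weight $w(\mu+\rho)$. Its grading agrees with that of $\E_{w(\mu+\rho)}$ exactly when $w$ preserves the orientation of $\fu/\ft$, that is, when $\det(w)=1$. Now \ref{subsec:review}(c) gives \eqref{eq:multiplet}.

The weight $\mu+\rho$ is $U$-regular, and $\tW\cap\Waff_\xi=\tW_\xi$. So the weights in \eqref{eq:multiplet} lie in distinct $\tW$-orbits. Every $U$-regular weight is uniquely of the form $\lambda=w(\mu'+\rho)$, with $w\in\Waff$ and $\mu'$ a level $k$ weight. For $k>0$, it follows that $[\lambda]$ occurs precisely for the class of $\exp(w\xi')$, where $kB^\flat(\xi')=\mu'$.
\end{proof}

If $G=U$, the sum has the single term $[\mu+\rho]$. Taking $\xi'=0$ in its definition shows that this is the image of the irreducible character $\chi_\mu$, which is the main theorem of \cite{Me}. In general, \eqref{eq:multiplet} is an affine version of the multiplets of \cite{GKRS}.

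\begin{example}
Let $G=\on{SL}(2,\R)$ and $\ell=k+2$. Then $\KH^G_0(G,\A)$ has basis $[j]$, $j\in\Z/2\ell$, and $t_j$ is the rotation by $\pi j/\ell$. For $j\ne0,\ell$ the cycle $\F_{t_j}$ is one sheet of a hyperboloid. For $j=0,\ell$ it is a half-cone, the closure of the class of $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

For $k>0$, the non-central level $k$ elliptic classes give the elements $[j]$ with $2\le|j|\le\ell-2$, up to sign. The two central elements give $[1]-[-1]$ and $[\ell-1]-[\ell+1]$. So the level $k$ elliptic classes span a subgroup of corank $4$.
\end{example}

\section{Computation of $\KH^K_\bullet(K,\B)$}\label{sec:spec}

In this section we prove Theorem \ref{th:compact}, using the notation of Section \ref{subsec:torus}.

\subsection{Dirac induction in terms of weights}
Let $H$ be a compact Lie group with maximal torus $T$, and $\D$ an $H$-twist over a point. Let $\lambda$ be an irreducible $T$-module over $\D\otimes\Cl(\fh/\ft)$, up to parity, and let $Q_\lambda$ be its stabilizer in $N_H(T)$. We call $\lambda$ \emph{singular for $H$} if it is fixed by a root reflection of $H^0$. Push-forward along $H/Q_\lambda\to\on{pt}$ gives a map
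\begin{equation}\label{eq:dind}
R(Q_\lambda,\D\otimes\Cl(\fh/\ft))_\lambda\to R(H,\D).
\end{equation}

\begin{lemma}\label{lem:dirac}
The map \eqref{eq:dind} is zero for singular $\lambda$. The sum of these maps over the $N_H(T)$-orbits of non-singular $\lambda$ is an isomorphism.
\end{lemma}

\begin{proof}
We compute the index with Kostant's cubic Dirac operator. For connected $H$, pass to the central extension defined by $\D$, and use the Borel-Weil-Bott theorem in the following form \cite{Ko,La}. The kernel of the operator on $H/T$ with coefficients in $\lambda$ is zero if $\lambda$ is singular, and is an irreducible module $E_\lambda$ otherwise. The map $\lambda\mapsto E_\lambda$ is a bijection from non-singular Weyl orbits to irreducible modules up to parity.

For general $H$, the space $H/Q_\lambda$ is finitely covered by $H/T$, a union of copies of $H^0/T$. So the kernel vanishes for singular $\lambda$.

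If $\lambda$ is non-singular, then $Q_\lambda\cap H^0=T$, and $H'=H^0Q_\lambda$ is the stabilizer of $E_\lambda$ up to parity. Taking kernels on $H^0/T=H'/Q_\lambda$ is an equivalence of graded categories, from $T$-modules of weight $\lambda$ to $E_\lambda$-isotypic $H^0$-modules. It is compatible with the action of $Q_\lambda/T=H'/H^0$. It therefore matches irreducible $Q_\lambda$-modules of weight $\lambda$ with irreducible $E_\lambda$-isotypic $H'$-modules. By Mackey's theorem, induction identifies the latter with the irreducible $H$-modules containing $E_\lambda$.
\end{proof}

\subsection{The spectral sequence}
Fix $f$, and let $X\subset K$ be the union of the components conjugate to $K^0f$. Choose a $W$-invariant triangulation of $Tf$ in which the points $t_\lambda$ are vertices, and in which each simplex is fixed pointwise by its stabilizer. Lift it to $V$.

Let $t$ be an interior point of a simplex $\sigma\subset Tf$. We claim that $K_t$ centralizes all of $\sigma$. This group is generated by $N_t$ and the root subgroups of $K_t^0$. The group $N_t$ fixes $\sigma$ by the choice of triangulation. In particular the reflection in a root $\alpha$ of $K^0_t$ fixes $\sigma$, so $\sigma\subset\exp(\ker\alpha)\,t$. The root subgroup of $\alpha$ centralizes this set, which proves the claim. We may thus write $K_\sigma=K_t$ and $N_\sigma=N_t$.

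It follows that $X$ is a finite $K$-CW complex with cells $K/K_\sigma\times\sigma$, where $\sigma$ runs over the simplices of $V$ modulo $\tW$. Likewise $X'=K\times_NTf$ has cells $K/N_\sigma\times\sigma$, and the natural map $X'\to X$ is cellular. Pull $\B$ back to $X'$. The filtrations by skeleta give a morphism of spectral sequences
\begin{equation}\label{eq:E1}
{}'E^1_{p,\bullet}=\bigoplus_{\dim\sigma=p}\KH^K_\bullet(K/N_\sigma,\B)\longrightarrow
E^1_{p,\bullet}=\bigoplus_{\dim\sigma=p}\KH^K_\bullet(K/K_\sigma,\B).
\end{equation}
The second one converges to $\KH^K_\bullet(X,\B)$. In both, $d^1$ is the alternating sum of the push-forwards to the faces.

\subsection{Proof of Theorem \ref{th:compact}}
We first decompose ${}'E^1$ by weights. For $\lambda\in P$, the group $N_{t_\lambda}$ acts on $V$ through $\tW_\lambda$, and fixes $\xi_\lambda$. Contracting $V$ to $\xi_\lambda$ identifies the pull-back of $\B$, equivariantly for this group, with the constant twist $\B_{t_\lambda}$. For a subgroup $\Gamma\subset\tW_\lambda$ with pre-image $N_\Gamma\subset N_{t_\lambda}$, put
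\[ \mathcal R_\lambda(\tW_\lambda/\Gamma)=R\big(N_\Gamma,\B_{t_\lambda}\otimes\Cl(\fk/\ft)\big)_\lambda. \]
Induction and conjugation make $\mathcal R_\lambda$ a covariant functor on the orbit category of $\tW_\lambda$.

By \ref{subsec:review}(b) and Mackey's theorem for $T\subset N_\sigma$,
\[ \KH^K_\bullet(K/N_\sigma,\B)=\bigoplus_{\lambda\in P/\tW_\sigma}\mathcal R_\lambda\big(\tW_\lambda/(\tW_\lambda\cap\tW_\sigma)\big). \]
For a face $\sigma'\subset\sigma$, the map $K/N_\sigma\to K/N_{\sigma'}$ is a finite covering. Push-forward along it is induction, and takes the summand $(\sigma,\lambda)$ to the summand $(\sigma',\lambda)$. The summands of ${}'E^1$ are indexed by the $\tW$-orbits of pairs $(\sigma,\lambda)$. Summing over $\sigma$ first, we get
\[ {}'E^1=\bigoplus_{\lambda\in P/\tW}C^{\tW_\lambda}_\bullet(V;\mathcal R_\lambda), \]
a sum of Bredon chain complexes.

Now apply Lemma \ref{lem:dirac} to the groups $K_\sigma$. It shows that \eqref{eq:E1} is onto, and that its kernel consists of the summands $(\sigma,\lambda)$ with $\lambda$ singular for $K_\sigma$. Let $V_\lambda\subset V$ be the union of the simplices $\sigma$ with this property. Then
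\[ E^1=\bigoplus_{\lambda\in P/\tW}C^{\tW_\lambda}_\bullet(V,V_\lambda;\mathcal R_\lambda). \]

A root reflection of $K^0_\sigma$, viewed in $\tW_\sigma$, fixes a hyperplane in $V$. As we saw above, the root subgroup centralizes the image of this entire hyperplane. The reflection fixes $\lambda$ if and only if the hyperplane contains $\xi_\lambda$. Therefore $V_\lambda$ is the union of the hyperplanes $\xi_\lambda+\ker\alpha$, where $\alpha$ runs over the roots of $K^0_{t_\lambda}$.

If $\lambda\notin P^{\on{reg}}$, both $V$ and $V_\lambda$ contract equivariantly to $\xi_\lambda$, so the summand is acyclic. If $\lambda\in P^{\on{reg}}$, then $V_\lambda$ is empty. The homology of the summand is then that of the vertex $\xi_\lambda$. It lies in degree $p=0$ and equals
\[ \mathcal R_\lambda(\on{pt})=R\big(K_{t_\lambda},\B_{t_\lambda}\otimes\Cl(\fk/\ft)\big)_\lambda. \]
So $E^2$ is concentrated in the column $p=0$, and the edge homomorphism $E^2_{0,\bullet}\to\KH^K_\bullet(X,\B)$ is an isomorphism. It is given by push-forward from the conjugacy classes of the vertices. Summing over $f$ completes the proof. \qed

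\appendix

\section{Torsion in the fundamental group}\label{app:torsion}

The group $G=\on{SO}_0(4,1)$ has $r=0$, $\gamma=1$ and $\pi_1(G)=\Z_2$.

\begin{proposition}
There is a non-degenerate $\A\to G$ such that $\KH^G_0(G,\A)$ is not generated by classes coming from closures of conjugacy classes.
\end{proposition}

\begin{proof}
Here $K=\on{SO}(4)$, $\fp=\R^4$ and $\Lambda=\Z^2$. Let $\varrho$ be the standard representation. Put $\A=\A_\varrho\otimes\mathbb K(\mathcal H)$, where $\mathcal H$ is a unitary representation of $\Spin(4,1)$ on which the center acts by the sign character. Then $b=\pm2\on{id}$. Both $\mathcal H$ and the spinors of $\fg/\ft$ have weights in $(\frac12,\frac12)+\Z^2$, so $P=\Z^2$. Hence
\[ t=\exp(\tfrac12,0)=\on{diag}(-1,-1,1,1) \]
is of the form $t_\lambda$. It is $K$-regular, with $K_t=\on{S}(\on{O}(2)\times\on{O}(2))$.

The group $K_t/T=\Z_2$ is generated by $s=\on{diag}(1,-1,1,-1)$. This element acts as $-1$ on $\ft$, so it preserves the orientation of $\fg/\ft$. It also fixes $\lambda$. Since $K_t/T$ is cyclic, the irreducible graded $T$-module of weight $\lambda$ extends to a $K_t$-module $\E$. Let $x$ be the push-forward of $[\Pk_t,\E]$.

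The basis vector $e_3\in\fp$ is fixed by $t$ and $s$. Restrict the action to $H=\{1,s\}$, and intersect $x$ with the fixed point $g_u=t\exp(ue_3)$. For $u=0$, Lemma \ref{lem:transverse} and \ref{subsec:review}(c) give $\E\otimes\wedge\ft^\C$. This is the product of $1-\on{sgn}\in R(H)$ with a module that is irreducible over $\A_t\otimes\Cl(\fg)$. Such a module generates $R(H,\A_t\otimes\Cl(\fg))$ freely over $R(H)$, so the intersection is non-zero.

By isotopy invariance it is non-zero for all $u$. Hence any closed invariant set carrying $x$ contains every $g_u$. Since $\varrho(g_u)$ has $e^u$ as an eigenvalue, such a set is not a finite union of closures of conjugacy classes.
\end{proof}

\section{Groups with property (T)}\label{app:T}

A non-compact connected simple Lie group with finite center either has property (T), or is locally isomorphic to $\on{SO}(n,1)$ or $\on{SU}(n,1)$. In the second case $\gamma=1$, and Theorem \ref{th:packets} describes all of $\KH^G_\bullet(G,\A)$.

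\begin{proposition}
Let $G$ be non-compact, connected and simple, with finite center and property (T). Suppose $\A$ is equivariantly Morita trivial over an invariant open neighborhood $O$ of $e$, as in Example \ref{ex:gerbe}. Then the push-forward of $1\in\on{KK}^G(\C,\C)$ under $\iota\colon\{e\}\to G$ is not tempered.
\end{proposition}

\begin{proof}
We first show that a finite conjugation invariant measure on $G$ is supported on the center. For $a\in\exp\fp$, conjugation by $\varrho(a)$ is a diagonalizable linear map on matrices, with positive eigenvalues. Its recurrent points are therefore fixed. By Poincar\'e recurrence, for almost every $g$ the matrix $\varrho(g)$ commutes with a countable dense subset of $\varrho(\exp\fp)$. Since $\exp\fp$ generates $G$, such a $g$ is central.

By property (T) there is a projection $p\in C^*(G)$ that acts in every unitary representation as the projection onto the invariant vectors \cite{Va}. Choose $\phi\in C_c(O)$ equal to $1$ at $e$ and to $0$ at the other central elements. In a covariant representation of $C_0(O)$, the spectral measure of an invariant vector is finite and invariant. So $\phi p$ acts as the projection onto the invariant vectors supported at $e$. Thus $\phi p$ is a projection in the full crossed product $C_0(O)\rtimes G$.

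Restriction to $O$, descent, and the trivial representation of $G$ give a map $\KH^G_0(G,\A)\to\on{KK}(C_0(O)\rtimes G,\C)$. Pairing with $[\phi p]$ then gives a homomorphism to $\Z$. For $y\in\on{KK}^G(\C,\C)$, its value on $\iota_*y$ is the index of $y$ on invariant vectors. This is $1$ for $y=1$. It is $0$ for $y=\gamma$, because $G/K$ has no non-zero invariant $L^2$-forms. Hence $\iota_*1\ne\iota_*\gamma=\gamma\,\iota_*1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BtD} T. Br\"ocker and T. tom Dieck, \emph{Representations of compact Lie groups}, Springer, 1985.

\bibitem{CHST} P. Clare, N. Higson, Y. Song and X. Tang, \emph{On the Connes-Kasparov isomorphism, I}, arXiv:2202.02855.

\bibitem{FM} C.-K. Fok and V. Mathai, \emph{The ring structure of twisted equivariant $KK$-theory for noncompact Lie groups}, arXiv:1903.05298.

\bibitem{Fr} D. Freed, \emph{Twisted $K$-theory and loop groups}, Proceedings of the ICM (Beijing, 2002), arXiv:math/0206237.

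\bibitem{FHT0} D. Freed, M. Hopkins and C. Teleman, \emph{Twisted equivariant $K$-theory with complex coefficients}, arXiv:math/0206257.

\bibitem{FHT1} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and twisted $K$-theory I}, J. Topol. 4 (2011), 737--798.

\bibitem{FHT3} D. Freed, M. Hopkins and C. Teleman, \emph{Loop groups and twisted $K$-theory III}, Ann. of Math. 174 (2011), 947--1007.

\bibitem{GKRS} B. Gross, B. Kostant, P. Ramond and S. Sternberg, \emph{The Weyl character formula, the half-spin representations, and equal rank subgroups}, Proc. Natl. Acad. Sci. USA 95 (1998), 8441--8442.

\bibitem{HK} N. Higson and G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. 144 (2001), 23--74.

\bibitem{Ka} G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988), 147--201.

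\bibitem{KM} N. Kitchloo and J. Morava, \emph{Thom prospectra for loopgroup representations}, in: Elliptic cohomology, Cambridge Univ. Press, 2007.

\bibitem{Ko} B. Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. 100 (1999), 447--501.

\bibitem{La} G. Landweber, \emph{Harmonic spinors on homogeneous spaces}, Represent. Theory 4 (2000), 466--473.

\bibitem{Me} E. Meinrenken, \emph{On the quantization of conjugacy classes}, arXiv:0707.3963.

\bibitem{Mo} G. D. Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. 14 (1955), 31--54.

\bibitem{MS} M. Murray and D. Stevenson, \emph{The basic bundle gerbe on unitary groups}, J. Geom. Phys. 58 (2008), 1571--1590.

\bibitem{RT} I. Raeburn and J. Taylor, \emph{Continuous trace $C^*$-algebras with given Dixmier-Douady class}, J. Austral. Math. Soc. Ser. A 38 (1985), 394--407.

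\bibitem{Ro} W. Rossmann, \emph{Limit characters of reductive Lie groups}, Invent. Math. 61 (1980), 53--66.

\bibitem{Tu} J.-L. Tu, \emph{Twisted $K$-theory and Poincar\'e duality}, Trans. Amer. Math. Soc. 361 (2009), 1269--1278.

\bibitem{Va} A. Valette, \emph{Minimal projections, integrable representations and property (T)}, Arch. Math. 43 (1984), 397--406.

\end{thebibliography}

\end{document}
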